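# A short proof of analytic subordination for bi-free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the subordination theorem of Belinschi, Bercovici, Gu and Skoufranis for operator-valued bi-free additive convolution directly from the definition of bi-freeness. The proof consists of an orthogonality relation, a factorization of the resolvent and a geometric series. It also shows that the linear map inverted in their formula is invertible everywhere, so the formula holds pointwise on all four products of operator half-planes.

## 1. Introduction

Let $(a_1,b_1)$ and $(a_2,b_2)$ be self-adjoint pairs that are bi-free over a $C^*$-algebra $B$. The main result of Belinschi, Bercovici, Gu and Skoufranis [1, Theorem 3.6] expresses the two-variable Cauchy transform $G$ of $(a_1+a_2,b_1+b_2)$ as
$$G=G_1\Pi_1,\qquad \Pi_1=D^{-1}G_2 .$$
Here $G_j$ is the transform of $(a_j,b_j)$, evaluated at the free subordination functions of the two faces, and $D$ is an explicit linear map on $B$.

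**The known proof.** The proof in [1] is the only proof of the full theorem that I know of. It has four parts.

1. It starts from the additivity of the partial bi-free $R$-transform. For $B=\mathbb C$ this is due to Voiculescu [13], with a combinatorial proof by Skoufranis [8]. For general $B$ it is due to Skoufranis [9], and rests on the bi-free cumulants of [4].
2. It relates this transform to the $M_2(B)$-valued $R$-transform of $\operatorname{diag}(a_j,b_j)$ on upper triangular matrices.
3. It continues $\Pi_1$ analytically by applying $M_2(B)$-valued subordination to auxiliary free copies of these matrices.
4. In the scalar case, it studies the zero sets of $G,G_1,G_2$ to give the formula a global meaning.

For general $B$, the ingredients of the expression $D^{-1}G_2$ are guaranteed in [1] only near infinity. For $B=\mathbb C$, possible poles of $G/G_j$ on $\mathbb C^+\times\mathbb C^-$ are left there as an obstacle.

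**What is new.** The proof below uses none of these four parts. Its main observation is that $D^{-1}$ is itself an expectation of a product of a left and a right operator, and that these operators exist on the entire half-planes (formulas (9) and (11)). This shows that $D$ is invertible everywhere and removes both restrictions just mentioned.

The only result of free probability that we quote is the one-variable theorem that defines the subordination functions in the statement. We apply it over $B$, to each face separately.

**Borrowed ideas.** The resolvent factorization (7) is Haagerup's [6]. See Lehner [7] for its expansion in alternating words and Dykema [5] for the operator-valued case. The scalar case of Lemma 2 is [13, Lemma 2.2], and Voiculescu combined it with Haagerup's factorization to obtain the scalar identity of germs at infinity. Step 2 below is a condensed, operator-valued form of his computation.

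## 2. Setting and statement

### The probability space

Let $(M,E,B)$ be a $C^*$-$B$-$B$-noncommutative probability space. Thus $B$ and $M$ are unital $C^*$-algebras. There are an injective unital $*$-homomorphism $c\mapsto L_c$ and an injective unital $*$-antihomomorphism $c\mapsto R_c$ from $B$ to $M$, with commuting ranges $L_B$ and $R_B$. The map $E:M\to B$ is bounded, unital and linear, and
$$E(L_cR_d\,x)=cE(x)d,\qquad E(xL_c)=E(xR_c). \tag{1}$$

Let $a_1,a_2$ be self-adjoint left variables (they commute with $R_B$). Let $b_1,b_2$ be self-adjoint right variables (they commute with $L_B$). Put
$$a=a_1+a_2,\quad b=b_1+b_2,\quad A_j^\ell=C^*(L_B,a_j),\quad A_j^r=C^*(R_B,b_j),$$
and let $A^\ell=C^*(A_1^\ell,A_2^\ell)$ and $A^r=C^*(A_1^r,A_2^r)$.

We require positivity of $E$ only on $A^\ell$ and on $A^r$. We do not assume faithfulness, traciality, or $a_jb_j=b_ja_j$. By (1),
$$E(xL_c)=E(x)c\quad(x\in A^\ell),\qquad E(yR_c)=cE(y)\quad(y\in A^r). \tag{2}$$
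Hence $L\circ E$ and $R\circ E$ are conditional expectations of $A^\ell$ onto $L_B$ and of $A^r$ onto $R_B$. An element is *centred* if $E$ vanishes on it.

Let $\mathcal L(B)$ be the Banach algebra of bounded linear maps on $B$, with composition as product. Define a bounded bilinear map $A^\ell\times A^r\to\mathcal L(B)$ by
$$\langle x,y\rangle(c)=E(xyL_c).$$
Since $L_B$ commutes with $A^r$, (1) gives
$$\langle xL_g,\,yR_h\rangle(c)=E(xyL_{gc}R_h)=\langle x,y\rangle(gch)\qquad(g,h,c\in B). \tag{3}$$

Let $\mathbb H^\pm=\{z\in B:\pm\operatorname{Im}z\ge\varepsilon\text{ for some }\varepsilon>0\}$ and $\mathbb H=\mathbb H^+\cup\mathbb H^-$. For $z,w\in\mathbb H$ the Cauchy transforms are
$$G_a(z)=E\big[(L_z-a)^{-1}\big],\qquad G_b(w)=E\big[(R_w-b)^{-1}\big],$$
$$G_{(a,b)}(z,\cdot,w)=\big\langle (L_z-a)^{-1},(R_w-b)^{-1}\big\rangle ,$$
and likewise for $a_j,b_j$.

### Bi-freeness

We assume that $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free over $B$. This means the following ([12, §8], [4, §3]).

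There are $B$-bimodules $\mathcal X_j=B\oplus\mathcal X_j^\circ$ on which $\operatorname{alg}(L_B,a_j)$ acts by right $B$-module maps and $\operatorname{alg}(R_B,b_j)$ acts by left $B$-module maps. The elements $L_c$ and $R_c$ act as left and right multiplication by $c$. These actions extend to the free product
$$\mathcal X=B\oplus\bigoplus_{n\ge1}\ \bigoplus_{\sigma}\ \mathcal X_{\sigma_1}^\circ\otimes_B\cdots\otimes_B\mathcal X_{\sigma_n}^\circ ,$$
where $\sigma=\sigma_1\cdots\sigma_n$ runs over the *alternating words* in $\{1,2\}$, that is, the words with no two adjacent letters equal.

A left operator of index $j$ acts on the first tensor factor if that factor has index $j$. Otherwise it acts on a new first factor $1\in\mathcal X_j$. A resulting component in $B$ is absorbed into the neighbouring factor. Right operators act in the same way on the last factor. Bi-freeness requires that $E$ of any product of these operators equal the $B$-component of that product applied to $1\in\mathcal X$.

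### The subordination functions

The variables $a_1,a_2$ are free over $L_B$, and $b_1,b_2$ are free over $R_B$. (These are the cases $m=0$ and $n=0$ of Lemma 2 below.) The free subordination theorem of Voiculescu and Biane [10, 3, 11], in the form [2, Theorem 2.2], gives unique holomorphic maps $\omega_{a_1},\omega_{a_2}:\mathbb H^+\to\mathbb H^+$ such that $\operatorname{Im}\omega_{a_j}(z)\ge\operatorname{Im}z$ and
$$G_a(z)=G_{a_j}(\omega_{a_j}(z))=\big(\omega_{a_1}(z)+\omega_{a_2}(z)-z\big)^{-1},\qquad j=1,2. \tag{4}$$
The same holds with $b$ in place of $a$. Setting $\omega(z^*)=\omega(z)^*$ extends these maps, and (4), to $\mathbb H$.

For $z,w\in\mathbb H$ we abbreviate
$$z_j=\omega_{a_j}(z),\quad w_j=\omega_{b_j}(w),\quad g=G_a(z)=G_{a_j}(z_j),\quad h=G_b(w)=G_{b_j}(w_j).$$
We also define the following elements of $\mathcal L(B)$:
$$G=G_{(a,b)}(z,\cdot,w),\qquad G_j=G_{(a_j,b_j)}(z_j,\cdot,w_j),$$
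$$S(c)=gch,\qquad D=G_1+G_2-G_2S^{-1}G_1 .$$

Put $X_j=\operatorname{diag}(a_j,b_j)$, and let $M_2(E)$ denote $E$ applied entrywise. Inside $M_2(M)$, the matrix $\begin{bmatrix}z&\zeta\\0&w\end{bmatrix}$ stands for $\begin{bmatrix}L_z&L_\zeta\\0&R_w\end{bmatrix}$.

**Theorem 1.**

**(a)** *For every $(z,w)\in\mathbb H\times\mathbb H$, the map $D$ is invertible in $\mathcal L(B)$. The map $\Pi_1=\Pi_1(z,\cdot,w):=D^{-1}G_2$ depends holomorphically on $(z,w)$, and $G=G_1\Pi_1$.*

**(b)** *For all $z,w\in\mathbb H$ and $\zeta\in B$,*
$$
\begin{aligned}
M_2(E)\left[\left(\begin{bmatrix}z&\zeta\\0&w\end{bmatrix}-X_1-X_2\right)^{-1}\right]
&=M_2(E)\left[\left(\begin{bmatrix}z_1&\Pi_1(z,\zeta,w)\\0&w_1\end{bmatrix}-X_1\right)^{-1}\right]\\
&=\begin{bmatrix}G_{a_1}(z_1)&-G_{(a_1,b_1)}\big(z_1,\Pi_1(z,\zeta,w),w_1\big)\\0&G_{b_1}(w_1)\end{bmatrix}.
\end{aligned}
$$

**(c)** *If $B=\mathbb C$, then $D=G_1+G_2-G_1G_2/(gh)$ has no zeros on $(\mathbb C\setminus\mathbb R)^2$, and*
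$$\Pi_1(z,\zeta,w)=\frac{\zeta G_2}{D}=\frac{\zeta/G_1}{\dfrac1{G_1}+\dfrac1{G_2}-\dfrac1{gh}} .$$
*The last expression is defined on the dense open set where $G_1G_2\neq0$, and its singularities are removable.*

This contains [1, Theorem 3.6]. The minus sign in (b) is missing from the statement there, but appears in the computation that opens [1, §3].

## 3. Alternating words are orthogonal

The following lemma is our only use of bi-freeness.

**Lemma 2.** *Let $\sigma,\tau$ be alternating words of lengths $n,m\ge0$. Let $x_k\in A^\ell_{\sigma_k}$ and $y_k\in A^r_{\tau_k}$ be centred. Then*
$$\langle x_1\cdots x_n,\ y_1\cdots y_m\rangle=
\begin{cases}\langle x_1,y_1\rangle\cdots\langle x_n,y_n\rangle&\text{if }\sigma=\tau,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* By approximating and re-centring, we may assume that the $x_k$ and $y_k$ lie in the uncompleted algebras, which act on $\mathcal X$. The left side, evaluated at $c\in B$, is then the $B$-component of
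$$\eta=x_1\cdots x_n\,y_1\cdots y_m\,c\in\mathcal X .$$
The case $n=m=0$ is trivial.

If $x$ is centred of index $j$, then $\hat x:=x1$ lies in $\mathcal X_j^\circ$. Hence, for $m\ge1$,
$$y_1\cdots y_m\,c=(y_mc)\otimes\hat y_{m-1}\otimes\cdots\otimes\hat y_1,\qquad y_mc=c\hat y_m\in\mathcal X^\circ_{\tau_m}.$$

Suppose that exactly one word is empty, or that $\sigma_n\ne\tau_m$. Then each $x_k$ just creates a new first factor. So $\eta$ is a tensor of length $n+m\geq1$ and has no $B$-component.

Suppose now that $\sigma_n=\tau_m=j$. Write $x_ny_mc=c'+\xi$, where $c'=\langle x_n,y_m\rangle(c)\in B$ and $\xi\in\mathcal X_j^\circ$. Then
$$\eta=\hat x_1\otimes\cdots\otimes\hat x_{n-1}\otimes\xi\otimes\hat y_{m-1}\otimes\cdots\otimes\hat y_1\;+\;x_1\cdots x_{n-1}\,y_1\cdots y_{m-1}\,c' .$$
The first term has no $B$-component. Induction on $n+m$, applied to the second term, finishes the proof. ∎

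## 4. Proof of Theorem 1

In any unital algebra,
$$(1+x_1)+(1+x_2)-(1+x_2)(1+x_1)=1-x_2x_1. \tag{5}$$
When this element is invertible, put
$$\Phi(x_1,x_2)=(1+x_1)(1-x_2x_1)^{-1}(1+x_2).$$
Every alternating word, including the empty one, is uniquely an optional $1$, followed by a power of $21$, followed by an optional $2$. So in a Banach algebra, if $\|x_1\|,\|x_2\|<1$, we have the absolutely convergent expansion
$$\Phi(x_1,x_2)=\sum_{\sigma\text{ alternating}}x_\sigma,\qquad x_\sigma=x_{\sigma_1}\cdots x_{\sigma_n}. \tag{6}$$

**Step 1. Factor the resolvents.** For $z,w\in\mathbb H$, put
$$r=(L_z-a)^{-1},\quad r_j=(L_{z_j}-a_j)^{-1},\quad s=(R_w-b)^{-1},\quad s_j=(R_{w_j}-b_j)^{-1}.$$
Define $u_j\in A_j^\ell$, $v_j\in A_j^r$ and $T_j\in\mathcal L(B)$ by
$$r_j=(1+u_j)L_g,\qquad s_j=(1+v_j)R_h,\qquad T_j=\langle u_j,v_j\rangle .$$
Since $E(r_j)=g$ and $E(s_j)=h$, (2) shows that $u_j$ and $v_j$ are centred.

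By (4), $z=z_1+z_2-g^{-1}$, so $r^{-1}=r_1^{-1}+r_2^{-1}-L_g^{-1}$. Equivalently,
$$L_gr^{-1}=(1+u_1)^{-1}+(1+u_2)^{-1}-1 .$$
Multiply by $1+u_2$ on the left and by $1+u_1$ on the right. By (5),
$$(1+u_2)\,L_gr^{-1}\,(1+u_1)=1-u_2u_1 .$$
Every factor on the left is invertible. The same computation applies to $s$, $v_j$ and $R_h$. Thus $1-u_2u_1$ and $1-v_2v_1$ are invertible for **all** $z,w\in\mathbb H$, and
$$r=\Phi(u_1,u_2)L_g,\qquad s=\Phi(v_1,v_2)R_h. \tag{7}$$

Using (3), the relations $\langle u_j,1\rangle=\langle1,v_j\rangle=0$, and then (5), we get
$$G=\big\langle\Phi(u_1,u_2),\Phi(v_1,v_2)\big\rangle S,\qquad G_j=(1+T_j)S,\qquad D=(1-T_2T_1)S. \tag{8}$$
We may also define, on all of $\mathbb H\times\mathbb H$,
$$K=\big\langle(1-u_2u_1)^{-1},\,(1-v_2v_1)^{-1}\big\rangle . \tag{9}$$
All these objects are holomorphic in $(z,w)$, because they are built from the subordination functions by inversions and bounded linear and bilinear maps.

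**Step 2. Sum the series.** Let $U\subset\mathbb H\times\mathbb H$ be the open set on which all the $u_j,v_j,T_j$ have norm less than $1$. Lemma 2 says that $\langle u_\sigma,v_\tau\rangle=\delta_{\sigma\tau}T_\sigma$ for alternating words $\sigma,\tau$. So on $U$, by (6) and the geometric series,
$$
\begin{aligned}
\big\langle\Phi(u_1,u_2),\Phi(v_1,v_2)\big\rangle&=\sum_\sigma T_\sigma=\Phi(T_1,T_2),\\
K&=\sum_{k\ge0}(T_2T_1)^k=(1-T_2T_1)^{-1}.
\end{aligned}
$$
Together with (8), this gives on $U$
$$K(1-T_2T_1)=(1-T_2T_1)K=1,\qquad G=(1+T_1)K(1+T_2)S. \tag{10}$$

**Step 3. Apply the identity theorem.** We check that $U$ meets each of the four convex open sets $\mathbb H^\pm\times\mathbb H^\pm$. Take $z=\pm it$ and $w=\pm it$, with independent signs, and let $t\to+\infty$.

Since $\pm\operatorname{Im}z_j\ge t$, we have $\|r_j\|\le1/t$. Hence $r_jL_{z_j}=1+r_ja_j\to1$. Applying $E$ gives $gz_j\to1$, and therefore
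$$1+u_j=(r_jL_{z_j})\,L_{gz_j}^{-1}\to1 .$$
In the same way $v_j\to0$, and so $T_j\to0$. Thus $(z,w)\in U$ for large $t$.

All terms in (10) are holomorphic on $\mathbb H\times\mathbb H$. By the identity theorem, (10) holds everywhere.

**Conclusion.** By (8) and (10), $D$ is invertible at every point, and
$$D^{-1}=S^{-1}K,\qquad G_1D^{-1}G_2=(1+T_1)K(1+T_2)S=G. \tag{11}$$
In particular $\Pi_1=S^{-1}KG_2$ is holomorphic. This proves (a).

For (b), invert the triangular matrix:
$$M_2(E)\left[\begin{bmatrix}r^{-1}&L_\zeta\\0&s^{-1}\end{bmatrix}^{-1}\right]=M_2(E)\begin{bmatrix}r&-rsL_\zeta\\0&s\end{bmatrix}=\begin{bmatrix}g&-G(\zeta)\\0&h\end{bmatrix}.$$
The same computation with $r_1,s_1,\Pi_1(\zeta)$ in place of $r,s,\zeta$ gives the same diagonal and the corner $-G_1\Pi_1(\zeta)$. The corners agree by (a).

For (c), invertibility of $D$ means $D\ne0$. Dividing the numerator and denominator of $\zeta G_2/D$ by $G_1G_2$ gives the second expression. Finally, $G_j=(1+T_j)gh$ does not vanish on $U$, so $G_1G_2\ne0$ on a dense open subset of each of the four components. ∎

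*Remark.* Boundedness of $E$ was used only through the estimate $\|E(xy)\|\le C\|x\|\|y\|$ for $x\in A^\ell$ and $y\in A^r$. The theorem therefore also holds when $E$ is defined only on the algebra generated by $A^\ell$ and $A^r$ and satisfies this estimate.

## 5. A scalar complement

This section is not needed for Theorem 1. It shows that the same series gives the inequality in [1, Proposition 3.5] that is used there to study atoms.

**Proposition 3.** *If $B=\mathbb C$ and $E$ is a state on $M$, then for all $z,w\in\mathbb C\setminus\mathbb R$,*
$$|\Pi_1(z,1,w)|^2\le\frac{\operatorname{Im}z_1}{\operatorname{Im}z}\cdot\frac{\operatorname{Im}w_1}{\operatorname{Im}w}.$$

*Proof.* Put $\alpha_j=E(u_ju_j^*)$ and $\beta_j=E(v_j^*v_j)$, so that $|T_j|^2\le\alpha_j\beta_j$. From $E(r_jr_j^*)=-\operatorname{Im}g/\operatorname{Im}z_j$ and (4) we get
$$1+\alpha_j=\frac{\operatorname{Im}(z_1+z_2-z)}{\operatorname{Im}z_j}.$$
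It follows that
$$1-\alpha_1\alpha_2=(1+\alpha_2)\frac{\operatorname{Im}z}{\operatorname{Im}z_1}>0,$$
and likewise for $\beta_j$ and $w$. Hence $|T_1T_2|<1$, and (8) gives
$$\Pi_1=\sum_{k\ge0}\big((T_1T_2)^k+(T_1T_2)^kT_2\big).$$
The Cauchy–Schwarz inequality for this series yields
$$|\Pi_1|^2\le\frac{1+\alpha_2}{1-\alpha_1\alpha_2}\cdot\frac{1+\beta_2}{1-\beta_1\beta_2}=\frac{\operatorname{Im}z_1}{\operatorname{Im}z}\cdot\frac{\operatorname{Im}w_1}{\operatorname{Im}w}.\qquad∎$$

## References

Result numbers refer to the arXiv versions where these are listed.

1. S. T. Belinschi, H. Bercovici, Y. Gu, P. Skoufranis, *Analytic subordination for bi-free convolution*, J. Funct. Anal. 275 (2018), 926–966. arXiv:1702.01673.
2. S. T. Belinschi, T. Mai, R. Speicher, *Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem*, J. Reine Angew. Math. 732 (2017), 21–53. arXiv:1303.3196.
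3. P. Biane, *Processes with free increments*, Math. Z. 227 (1998), 143–174.
4. I. Charlesworth, B. Nelson, P. Skoufranis, *Combinatorics of bi-freeness with amalgamation*, Comm. Math. Phys. 338 (2015). arXiv:1408.3251.
5. K. Dykema, *On the S-transform over a Banach algebra*, J. Funct. Anal. 231 (2006).
6. U. Haagerup, *On Voiculescu's R- and S-transforms for free non-commuting random variables*, in Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.
7. F. Lehner, *On the computation of spectra in free probability*, J. Funct. Anal. 183 (2001). arXiv:math/0008084.
8. P. Skoufranis, *Independences and partial R-transforms in bi-free probability*, Ann. Inst. Henri Poincaré Probab. Stat. 52 (2016). arXiv:1410.4265.
9. P. Skoufranis, *On operator-valued bi-free distributions*, Adv. Math. 303 (2016). arXiv:1510.03896.
10. D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory, I*, Comm. Math. Phys. 155 (1993).
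11. D. Voiculescu, *The coalgebra of the free difference quotient and free probability*, Internat. Math. Res. Notices 2000, no. 2.
12. D. Voiculescu, *Free probability for pairs of faces I*, Comm. Math. Phys. 332 (2014).
13. D. Voiculescu, *Free probability for pairs of faces II: 2-variables bi-free partial R-transform and systems with rank ≤ 1 commutation*, Ann. Inst. Henri Poincaré Probab. Stat. 52 (2016). arXiv:1308.2035.
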